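\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,d}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The obstruction to conformal normal metrics]{A short proof of Zhang's obstruction to conformal normal metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In each dimension $n\ge3$, Zhang recently found smooth metrics that cannot be made conformal normal near a given point. His metrics depend on a function on the sphere, and he showed that a normalization can exist only if the spherical harmonic components of this function decay exponentially. We give a short, self-contained proof of his theorem, which also improves the exponent from $1/(16(n-1))$ to $1/(4\sqrt{n-1})$. After a M\"obius change of coordinates, the normalization condition yields a linear equation on a cylinder whose error is controlled by first derivatives alone. The rest is variation of constants for first-order ordinary differential equations.
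\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
Call a Riemannian metric $g$ \emph{conformal normal at $p$} when
\begin{equation}\label{densityone}
 \det(g_{ij})=1
\end{equation}
near $p$ in the normal coordinates of $g$ centered at $p$. One would like to find such a metric in every conformal class. By a theorem of Lee and Parker \cite[Theorem~5.1]{LeeParker}, a conformal change achieves \eqref{densityone} to any finite order. The exact statement for smooth metrics was asserted by Cao \cite{Cao} and is also commonly attributed to G\"unther \cite{Gunther}. Zhang \cite{Zhang} has recently shown that it is false, and has located the gap in Cao's argument. The purpose of this note is to give a simpler proof of Zhang's main theorem.

We fix $n\ge3$ and keep the notation of \cite{Zhang}. Thus $\delta$ is the Euclidean metric on $\R^n$, $(S,h_0)$ is the round unit sphere, and $x=r\theta$ with $r=|x|$ and $\theta\in S$. The gradient and Laplacian of $h_0$ are $\nabla_S$ and $\Delta_S\le0$. For a function $f$ on $S$, we write $\|f\|$ for its $L^2(S)$ norm and $f_\ell$ for its spherical harmonic component of degree $\ell$. A smooth function is \emph{flat} if its Taylor series at $0$ vanishes.

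\begin{theorem}\label{main}
Given $A\in C^\infty(S;\R)$, put $s=-\ln r$ and, for small $r>0$,
\begin{equation}\label{metric}
 F(s)=\int_s^\infty e^{-\zeta^2}\dd\zeta,\qquad
 \kappa=e^{-2F(s)A(\theta)/(n-1)},\qquad
 g_A=dr^2+r^2\kappa^{-1}h_0.
\end{equation}
Then $g_A$ extends smoothly to the origin, and $g_A-\delta$ is flat. Assume that $\Phi g_A$ is conformal normal at $0$ for some smooth positive function $\Phi$ on a ball $B_{r_1}(0)$. Then, for every sufficiently small $r_0\in(0,r_1)$,
\begin{equation}\label{mainrate}
 \|A_\ell\|\le Ce^{-a_n\ell}\quad(\ell\ge0),
 \qquad a_n=\frac1{4\sqrt{n-1}},
\end{equation}
with a constant $C$ determined by $n$, $r_0$, and an upper bound for $\|A\|$. Consequently $A$ is real analytic.
\end{theorem}

This contains \cite[Theorem~1.1]{Zhang}, where the exponent is $c_n=1/(16(n-1))=a_n^2<a_n$ and the constant depends on $n$, $r_0$, $\|A\|_{C^1}$, and $\|\Phi\|_{C^1(\overline B_{r_0}(0))}$. Here, as there, how small $r_0$ must be depends on $A$ and $\Phi$. In particular, if $A$ is smooth but not analytic, no smooth metric conformal to $g_A$ is conformal normal at $0$.

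Here is an outline of the proof. We first use a M\"obius change of coordinates to make the differential of the conformal factor vanish at $0$. If $\rho$ is the distance from $0$ in the conformal normal metric, then $\ln\rho$ is $n$-harmonic. It follows that $w=\ln(\rho/r)$ satisfies
\[
 |Nw+e^{-s^2}A|\le Cse^{-s}\bigl(|\nabla w|+e^{-s^2}\bigr),
 \qquad N=(n-1)\partial_s^2+\Delta_S,
\]
on the cylinder, and that $w$ decays faster than every exponential in $s$. Since the right side contains no second derivatives, variation of constants improves this decay to $\|\nabla w\|=O(e^{-s^2})$. One integration in $s$ then gives \eqref{mainrate}.

The unknown $w$ goes back to Cao \cite{Cao}. From Zhang we take the metrics $g_A$, the idea of accounting for $d\Phi(0)$ by a M\"obius map, the eigenvalue comparison at the end of Lemma~\ref{lem:flat}, and the integral identity of Section~\ref{sec:moments}. He uses the M\"obius map to produce a comparison solution and linearizes about it. The error is then a second-order operator, which he controls by weighted $H^2$ estimates, using the Fourier transform, weights in the gaps of the spectrum, and cutoffs that move with the weight \cite[\S\S2.3--2.4]{Zhang}. Using the map as a change of coordinates makes these steps unnecessary. We also do not need his proof that $w$ is smooth at the origin. The conformal invariance of the $n$-Laplace equation is classical; see, for example, \cite{LiimatainenSalo}. The method of Lemma~\ref{lem:gauss} comes from the work of Cohen and Lees \cite{CohenLees} and of Agmon and Nirenberg \cite{AgmonNirenberg} on differential inequalities in Hilbert space. No result from these papers is assumed.

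Section~\ref{sec:proof} contains the proof of Theorem~\ref{main}, and Section~\ref{sec:example} records a counterexample with rational $A$.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
We identify a punctured ball with the end $s\to\infty$ of the cylinder $\R\times S$, and set
\[
 \gamma_0=r^{-2}\delta=ds^2+h_0,\qquad
 \gamma_A=r^{-2}g_A=ds^2+\kappa^{-1}h_0.
\]
Unless another metric is named, $\nabla$ and pointwise norms of tensors refer to $\gamma_0$. A tensor is $O_m(\phi)$ if it and its covariant derivatives up to order $m$ are $O(\phi)$ as $s\to\infty$. The implied constants may depend on $A$ and $\Phi$. The vector fields $r\partial_{x_i}$ form a frame invariant under translation in $s$. So, by Taylor's theorem, a function that is smooth at $x=0$ and is $O(r^j)$ is also $O_2(r^j)$.

Since $F^{(m)}=O(s^{m-1}e^{-s^2})$ for every $m\ge0$, we have
\begin{equation}\label{k}
 \kappa^{-1}-1=O_m(s^{m-1}e^{-s^2}),\qquad
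 k_{ij}:=(\kappa^{-1}-1)(\delta_{ij}-\theta_i\theta_j)=O_m(s^{m-1}e^{-s^2}).
\end{equation}
Now $g_A=(\delta_{ij}+k_{ij})\,dx^idx^j$, and each derivative in $x$ costs a factor $e^s$. Hence $k_{ij}$ and all its $x$-derivatives tend to zero at the origin, which proves the first assertion of the theorem.

From now on $\Phi g_A$ is conformal normal at $0$. This property is unchanged by constant scaling, so we take $\Phi(0)=1$.

\subsection{The M\"obius change of coordinates}\label{sec:mobius}
We remove the linear term of $\Phi$, at the cost of a change in $\gamma_A$ that is much smaller than $e^{-s^2}$.

\begin{lemma}\label{lem:mobius}
Near $0$ there is a smooth metric $g$, conformal normal at $0$ and with $g(0)=\delta$, of the form $g=\Psi r^2\gamma$, where $\Psi$ is smooth at the origin and
\begin{equation}\label{gamma}
 \Psi=1+O(r^2),\qquad \gamma=\gamma_A+O_1(se^{-s^2-s}).
\end{equation}
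\end{lemma}

\begin{proof}
In the inverted coordinates $y=x/r^2=e^s\theta$, with $k_{ij}$ regarded as a function of $y$,
\[
 \gamma_A=|y|^{-2}\bigl(\delta_{ij}+k_{ij}(y)\bigr)dy^idy^j,
 \qquad g_A=|y|^{-2}\gamma_A.
\]
Let $T$ be the translation $y\mapsto y+b$. In the original coordinates,
\[
 T(x)=\frac{x+r^2b}{W},\qquad
 W=\frac{|y+b|^2}{|y|^2}=1+2b\cdot x+|b|^2r^2,
\]
so $T$ is smooth near $x=0$ and $T(x)=x+O(r^2)$. Therefore $g=T^*(\Phi g_A)$ is smooth and conformal normal at $0$, and $g(0)=\delta$. It equals $\Psi r^2\gamma$ with
\[
 \Psi=W^{-2}\,\Phi\circ T,\qquad
 \gamma=|y|^{-2}\bigl(\delta_{ij}+k_{ij}(y+b)\bigr)dy^idy^j.
\]
The choice $b=\frac14d\Phi(0)$ gives $\Psi=1+O(r^2)$.

By \eqref{k}, $\partial_yk=O(e^{-s^2-s})$ and $|y|\,\partial_y^2k=O(se^{-s^2-s})$. These bounds hold along the whole segment from $y$ to $y+b$, because $s^2$ varies there by only $O(se^{-s})$. The mean value theorem gives $k_{ij}(y+b)-k_{ij}(y)=O_1(se^{-s^2-s})$. As the coframe $dy^i/|y|$ is invariant under translation in $s$, this proves \eqref{gamma}.
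\end{proof}

\subsection{The normalization equation}\label{sec:equation}
Let $\rho$ be the $g$-distance from $0$. The function $\rho^2=|\exp_0^{-1}x|^2$ is smooth near $0$ and equals $r^2+O(r^3)$. Hence
\begin{equation}\label{w}
 w:=\ln(\rho/r)=\tfrac12\ln\bigl(1+r^{-2}(\rho^2-r^2)\bigr)=O_2(e^{-s}).
\end{equation}

\begin{lemma}\label{lem:equation}
The remainder $R=Nw+e^{-s^2}A$ satisfies
\begin{equation}\label{R}
 R=O\bigl(se^{-s}(|\nabla w|+e^{-s^2})\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $u=\ln\rho=w-s$. By \eqref{densityone}, the volume density of $g$ in geodesic polar coordinates is $\rho^{n-1}$, so
\[
 \divg_g\bigl(|du|_g^{n-2}\nabla^gu\bigr)
 =\divg_g\bigl(\rho^{1-n}\partial_\rho\bigr)=0.
\]
The expression $\sqrt{\det g}\,|du|_g^{n-2}g^{ij}$ is conformally invariant, so the same equation holds with $\gamma$ in place of $g$. Expanding the divergence gives
\begin{equation}\label{nlaplace}
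 P^{ij}(\Hess_\gamma u)_{ij}=0,\qquad
 P=\gamma^{-1}+(n-2)\frac{\nabla^\gamma u\otimes\nabla^\gamma u}{|du|_\gamma^2}.
\end{equation}
By \eqref{k} and \eqref{gamma}, $\gamma=\gamma_0+O_1(e^{-s^2})$. Since $du=-ds+dw$, it follows that
\[
 P=P_0+O(|\nabla w|+e^{-s^2}),\qquad
 P_0=(n-1)\,\partial_s\otimes\partial_s+h_0^{-1}.
\]
Next, the form of $\gamma_A$ gives
\[
 \Hess_{\gamma_A}s=\tfrac12\partial_s(\kappa^{-1})\,h_0
 =-\frac{e^{-s^2}A}{n-1}\,\kappa^{-1}h_0.
\]
The connection of $\gamma$ differs from that of $\gamma_A$ by $O(se^{-s^2-s})$ and from that of $\gamma_0$ by $O(e^{-s^2})$. Using the first comparison for $s$ and the second for $w$, we find from \eqref{w} that
\[
 \Hess_\gamma u=\nabla^2w+\frac{e^{-s^2}A}{n-1}\,h_0+O(se^{-s^2-s}).
\]
The contraction of this tensor with $P_0$ is $R+O(se^{-s^2-s})$. The tensor itself is $O(e^{-s})$, so its contraction with $P-P_0$ is $O\bigl(e^{-s}(|\nabla w|+e^{-s^2})\bigr)$. By \eqref{nlaplace}, the two contractions add up to zero.
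\end{proof}

\begin{lemma}\label{lem:flat}
For every $\sigma\in\R$, we have $w=O_2(e^{-\sigma s})$.
\end{lemma}

\begin{proof}
By \eqref{w}, it suffices to show that $\rho^2-r^2$ is flat. If it is not, write its first nonzero Taylor term as $2r^{j+2}\psi(\theta)$, with $j\ge1$. Then $w=r^j\psi+O_2(r^{j+1})$, and the identity $|d\rho|_g=1$ becomes
\[
 \Psi=e^{2w}|dw-ds|_\gamma^2=1+2(j+1)r^j\psi+O(r^{j+1}).
\]
Since $\Psi$ is smooth and equals $1+O(r^2)$, the function $r^j\psi$ is a homogeneous polynomial of degree $j\ge2$. In particular, $\psi$ is a sum of spherical harmonics of degrees $\ell\le j$.

On the other hand, dividing \eqref{R} by $r^j$ and letting $r\to0$ gives $-\Delta_S\psi=(n-1)j^2\psi$. This forces $\psi=0$, because for $\ell\le j$
\[
 (n-1)j^2-\ell(\ell+n-2)\ge(n-2)j(j-1)>0.
\]
This contradiction proves the lemma.
\end{proof}

\subsection{The weighted cylinder estimate}\label{sec:weighted}
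Put
\[
 \mu_\ell=\sqrt{\frac{\ell(\ell+n-2)}{n-1}},\qquad
 f=\frac{Nw}{n-1},\qquad
 z_\ell^\pm=w_\ell'\pm\mu_\ell w_\ell,
\]
where a prime denotes $\partial_s$. Since $f_\ell=w_\ell''-\mu_\ell^2w_\ell$, we have
\begin{equation}\label{ode}
 (z_\ell^\pm)'=\pm\mu_\ell z_\ell^\pm+f_\ell.
\end{equation}
We measure $\nabla w$ on the slice $\{s\}\times S$ by the quantity $E(s)\ge0$ defined by
\[
 E^2=\|w'\|^2+\frac{\|\nabla_Sw\|^2}{n-1}
 =\frac12\sum_{\ell,\pm}\|z_\ell^\pm\|^2.
\]
By \eqref{w} and \eqref{R}, for every sufficiently small $r_0$ the number $s_0=-\ln r_0$ satisfies
\begin{equation}\label{radius}
 s_0\ge3,\qquad E(s_0)\le1,\qquad
 \|R(s)\|\le e^{-s/2}\bigl(E(s)+e^{-s^2}\bigr)\quad(s\ge s_0).
\end{equation}
Fix such an $r_0$. All constants from here on are explicit. We will use that, for real $\sigma$,
\begin{equation}\label{square}
 \int_\R e^{\sigma t-t^2}\dd t=\sqrt\pi\,e^{\sigma^2/4},\qquad
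 e^{\sigma s_0}\le e^{s_0^2}e^{\sigma^2/4}.
\end{equation}

\begin{lemma}\label{lem:gauss}
For $s\ge s_0$, we have $E(s)\le Ke^{-s^2}$, where $K=2e^{s_0^2}+2\sqrt\pi\,(1+\|A\|)$.
\end{lemma}

\begin{proof}
Fix $\sigma\in\R$. By \eqref{ode}, the function $Y=e^{\sigma s}z_\ell^\pm$ solves $Y'=\lambda Y+e^{\sigma s}f_\ell$ with $\lambda=\sigma\pm\mu_\ell$, and by Lemma~\ref{lem:flat} it tends to zero at infinity. Apply variation of constants, starting from $s_0$ if $\lambda\le0$ and from infinity if $\lambda>0$. In both cases the kernel $e^{\lambda(s-t)}$ is at most $1$ on the range of integration, so
\[
 e^{\sigma s}\|z_\ell^\pm(s)\|
 \le e^{\sigma s_0}\|z_\ell^\pm(s_0)\|
   +\int_{s_0}^\infty e^{\sigma t}\|f_\ell(t)\|\dd t.
\]
Minkowski's inequality for the sum of squares over $(\ell,\pm)$ gives
\[
 e^{\sigma s}E(s)\le e^{\sigma s_0}E(s_0)
   +\int_{s_0}^\infty e^{\sigma t}\|f(t)\|\dd t.
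\]
Let $M=\sup_{s\ge s_0}e^{\sigma s}E(s)$, which is finite by Lemma~\ref{lem:flat}. By \eqref{radius},
\[
 \|f(t)\|\le e^{-t/2}E(t)+(1+\|A\|)e^{-t^2},\qquad
 \int_{s_0}^\infty e^{-t/2}\dd t<\frac12.
\]
Together with \eqref{square}, these bounds yield $M\le\frac12M+\frac12Ke^{\sigma^2/4}$. Thus $E(s)\le Ke^{\sigma^2/4-\sigma s}$ for all $\sigma\in\R$ and $s\ge s_0$. Take $\sigma=2s$.
\end{proof}

\subsection{The integral identity and coefficient estimate}\label{sec:moments}
Lemma~\ref{lem:gauss} and \eqref{radius} give $\|R(s)\|\le(K+1)e^{-s^2-s/2}$. Let $\ell\ge0$ and $\mu=\mu_\ell$. By \eqref{ode},
\[
 (n-1)(e^{\mu s}z_\ell^-)'=e^{\mu s}\bigl(R_\ell-e^{-s^2}A_\ell\bigr).
\]
Since $e^{\mu s}z_\ell^-\to0$, integration over $[s_0,\infty)$ yields
\[
 A_\ell\int_{s_0}^\infty e^{\mu s-s^2}\dd s
 =(n-1)e^{\mu s_0}z_\ell^-(s_0)+\int_{s_0}^\infty e^{\mu s}R_\ell\dd s.
\]
The integral on the left equals $e^{\mu^2/4}F(s_0-\mu/2)\ge e^{\mu^2/4}F(s_0)$. On the right we use $\|z_\ell^-(s_0)\|\le\sqrt2$ and apply \eqref{square} with $\sigma=\mu-\frac12$. The result is
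\[
 F(s_0)\,e^{\mu^2/4}\|A_\ell\|
 \le\Bigl(\sqrt2\,(n-1)e^{s_0^2+s_0/2}+\sqrt\pi\,(K+1)\Bigr)
   e^{\mu^2/4-\mu/4+1/16}.
\]
As $\mu_\ell/4\ge a_n\ell$, this is \eqref{mainrate}, with a constant of the stated form.

Finally, fix $\tau$ with $1<\tau<e^{a_n}$. The harmonic polynomial $r^\ell A_\ell(\theta)$ has norm at most $\tau^{\ell+n/2}\|A_\ell\|$ in $L^2(B_\tau(0))$, so the series $\sum_\ell r^\ell A_\ell$ converges in that space. By the mean value property it converges locally uniformly to a harmonic function. This function is real analytic and agrees with $A$ on $S$. Theorem~\ref{main} is proved.\qed

\section{A rational counterexample}\label{sec:example}
Zhang observed that his estimate also rules out some analytic functions $A$ \cite[\S3]{Zhang}. Here is one in closed form. For $e^{-a_n}<t<1$, let
\[
 A(\theta)=\re\frac1{1-t(\theta_1+i\theta_2)}.
\]
Then $A_\ell=t^\ell\re(\theta_1+i\theta_2)^\ell$, and $\|A_\ell\|^2=\frac12t^{2\ell}\int_S(\theta_1^2+\theta_2^2)^\ell$ for $\ell\ge1$. Hence $\|A_\ell\|^{1/\ell}\to t$, and \eqref{mainrate} fails. For this $A$, no smooth metric conformal to $g_A$ is conformal normal at $0$.

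We do not claim that the exponent $a_n$ is optimal. The criterion proposed in \cite[Question~3.2]{Zhang} would require Gaussian decay in $\ell$, and the argument above does not decide that question.

\end{document}
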